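# On the Optimality and Admissibility of Empirical Risk Minimization without Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Over a convex class, Empirical Risk Minimization (ERM) is admissible up to a constant (Chatterjee, 2014), and it can miss the minimax rate only through its bias (Kur, Putterman and Rakhlin, 2023). We show that both statements fail without convexity, and we determine what replaces them for an *arbitrary* compact class. In the fixed design setting, we give a necessary and sufficient condition for the minimax optimality of ERM, up to a constant factor in the noise level: the expected training error must vary slowly with the target. We then prove that no estimator given a fraction $1-\eta$ of the data beats ERM by more than a factor $4/\eta$ at every target, and that the order $1/\eta$ is sharp. As a consequence, ERM reaches the information-theoretic threshold for consistent estimation on every class with a transitive group of symmetries. Versions of both results hold for maximum likelihood with independent observations, including random design regression and density estimation, up to an isometry remainder. Finally, we show that a remainder is needed, confirming a conjecture of Kur, Putterman and Rakhlin.

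## 1 Introduction

It is an old problem to decide when least squares and maximum likelihood are optimal. Birgé and Massart (1993) gave a sufficient condition in terms of an entropy integral, and showed that some condition is needed. Kur, Putterman and Rakhlin (2023), henceforth KPR, begin their paper with the lack of a general condition that is also necessary. They prove that over a convex class the variance of ERM is at most of the order of the minimax rate, so any suboptimality comes from the bias. They also give a new proof of the admissibility theorem of Chatterjee (2014).

These results rest on the fact that projection onto a convex set is a contraction. Many of the models that motivate the question, such as neural networks and sparse or low-rank models, are not convex, and ERM over them is not even continuous in the data. In this paper we remove convexity. Our results are the following.

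1. For every compact class and every target, we characterize the risk of ERM in fixed design, up to the minimax rate and a constant factor in the noise level. This gives a necessary and sufficient condition for optimality. It can be stated through the training error (Theorem 1) or through local Gaussian widths (Theorem 2).

2. We prove an admissibility theorem for every compact class, in which the competitor has slightly less data (Theorem 3). The trade-off between data and risk is sharp up to a factor of 4. With equal amounts of data the theorem is false (Proposition 1).

3. We deduce that ERM is optimal on every homogeneous class, at the cost of an arbitrarily small change in the noise level (Corollary 3). No complexity assumption is involved.

4. We prove versions of the optimality criterion and of admissibility for maximum likelihood with independent observations (Theorem 4).

5. We construct a convex random design model with minimax rate $O(1/n)$ in which every ERM has constant risk at every target (Proposition 3). KPR conjectured that weak admissibility can fail in random design, and this proves it.

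### Conclusions

Classical theory bounds the amount by which ERM overfits. Our results show that this amount is irrelevant to optimality. What matters is how it *varies over the class*. ERM is drawn toward the parts of the class that fit noise best, and at the level of rates this is its only defect.

### 1.1 Prior Work

**Convex classes.** Chatterjee (2014) determined the error of least squares over a convex set from its local Gaussian widths. Prasadan and Neykov (2024) proved that optimality over a convex set is equivalent to a Lipschitz property of the local width. Theirs is the result closest to Theorems 1 and 2. Pathak and Zhivotovskiy (2026) and Shang (2026) develop the convex theory further.

**Admissibility.** Chatterjee's theorem was extended to convex penalties by Chen, Guntuboyina and Zhang (2017). KPR lowered the constant to $10^2$ and proved a weak form in random design. Looking for a good target where the local complexity is largest is Chatterjee's idea. Using the optimal value of the fit as a potential comes from KPR's treatment of non-compact classes. We know of no admissibility theorem for general non-convex classes.

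**Non-convex classes.** The general upper bounds use entropy integrals (Birgé and Massart, 1993; Wong and Shen, 1995). Beyond their range, optimality has been proved model by model, for example for classes of sets (Han, 2021). That maximum likelihood attains the exact estimation threshold is known for certain spiked tensor models (Jagannath, Lopatto and Miolane, 2020; Corinzia et al., 2021).

**Tools.** We use the transportation inequality of Talagrand (1996), in a form close to the bound on the Wills functional in Vitale (1996). Lemma 3 is an infimum-convolution inequality of the kind found by Maurey (1991) and Samson (2007). Paying for a data-dependent choice with mutual information follows Russo and Zou (2016).

### Organization

The results are stated in §2 and discussed in §3. The main argument is sketched in §4. Proofs are in §5, and examples and auxiliary facts are in §6.

## 2 Main Results

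### 2.1 Preliminaries

In the **fixed design** setting we identify a function with its values at the $n$ design points and observe
$$Y=f^*+\sigma\xi,\qquad \xi\sim N(0,I_n),\qquad f^*\in\mathcal F .$$

**Assumption 1.** $\mathcal F$ is a nonempty compact subset of $\mathbb R^n$.

ERM is $\hat f\in\arg\min_{t\in\mathcal F}\|Y-t\|^2$, which is almost surely unique. At the target $f$, its risk and bias are
$$R_\sigma(f)=\mathbb E\|\hat f-f\|^2,\qquad b_\sigma(f)=\mathbb E\hat f-f .$$
Its maximal risk is $\mathcal R_\sigma=\sup_f R_\sigma(f)$. The minimax risk over $\mathcal F$, among all estimators, is $\mathcal M_\sigma$.

If observations are replicated, raising the noise level from $\sigma$ to $\tau$ amounts to keeping a fraction $\sigma^2/\tau^2$ of the data. If $\mathcal F$ is star-shaped, rescaling about its center gives
$$\mathcal M_{\lambda\sigma}\le\lambda^2\mathcal M_\sigma\qquad(\lambda\ge1).\tag{1}$$
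For example, neural networks of a given architecture with a continuous activation, bounded weights and a linear output layer form a compact star-shaped class.

**Definition 1.** The *expected overfit* and the *drift* at $f$ are
$$W_\sigma(f)=\mathbb E\max_{t\in\mathcal F}\big\{2\sigma\langle\xi,t-f\rangle-\|t-f\|^2\big\},$$
$$D_\sigma(f)=\sup_{g\in\mathcal F}\Big\{W_\sigma(g)-W_\sigma(f)-\tfrac13\|g-f\|^2\Big\}.$$

The expected training error of ERM at the target $f$ is $n\sigma^2-W_\sigma(f)$. So the drift is large when some nearby target has a much smaller training error. The function $W_\sigma$ is an offset complexity in the sense of Liang, Rakhlin and Sridharan (2015).

**Notation.** $\|\cdot\|$ is the Euclidean norm; divide all risks by $n$ to obtain the usual normalization. We put $B(f,r)=\{g\in\mathcal F:\|g-f\|\le r\}$. The symbols $\lesssim$ and $\asymp$ hide absolute constants unless stated otherwise. We call $\mathcal F$ *$L$-connected* if any two points are joined in $\mathcal F$ by a path of length at most $L$ times their distance.

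### 2.2 Fixed design setting

#### 2.2.1 Minimax optimality

Without convexity, the squared bias can be of minimax order at every target while the risk is $\sqrt n$ times larger (Example 1). The drift takes over the role of the bias.

**Theorem 1.** *Under Assumption 1, for every $\sigma>0$ and every $f\in\mathcal F$,*
$$R_\sigma(f)\le 6D_\sigma(f)+12\mathcal M_{4\sigma}\qquad\text{and}\qquad D_\sigma(f)\le\tfrac34R_{4\sigma}(f).$$

Together with (1), this gives the condition for optimality.

**Corollary 1.** *If $\mathcal F$ is also star-shaped and has more than one point, then*
$$\sup_{\sigma>0}\frac{\mathcal R_\sigma}{\mathcal M_\sigma}\asymp 1+\sup_{\sigma>0}\sup_{f\in\mathcal F}\frac{D_\sigma(f)}{\mathcal M_\sigma}.$$

In words, **ERM is minimax optimal at all noise levels if and only if its expected training errors at any two targets $f,g$ differ by at most $\frac13\|f-g\|^2+O(\mathcal M_\sigma)$.**

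For a convex class, $\frac34\|b_\sigma(f)\|^2\le D_\sigma(f)\le3\|b_\sigma(f)\|^2$ (see §5.3). Theorem 1 then recovers KPR's conclusion that suboptimality is due to bias. That conclusion needs only connectivity.

**Corollary 2.** *If $\mathcal F$ is compact and $L$-connected, then $\sup_fD_\sigma(f)\le3L^2\sup_f\|b_\sigma(f)\|^2$. Hence*
$$\mathcal R_\sigma\le18L^2\sup_f\|b_\sigma(f)\|^2+12\mathcal M_{4\sigma}.$$

For a star-shaped $L$-connected class it follows that $\mathcal R_\sigma\asymp\mathcal M_\sigma+\sup_fD_\sigma(f)$ at each single noise level, with constants depending on $L$.

The criterion also has a geometric form, in which the rest of the class enters only through balls of minimax radius. Let
$$w(f,r)=\mathbb E\max_{t\in B(f,r)}\langle\xi,t-f\rangle .$$

**Theorem 2.** *Under Assumption 1, put $\epsilon^2=8\mathcal M_{64\sigma}+64\sigma^2$. Let $\delta_\sigma(f)$ be the infimum of all $\delta\ge\epsilon$ such that*
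$$\sigma\big(w(g,\epsilon)-w(f,\delta)\big)\le\tfrac1{16}\|g-f\|^2+\delta^2\qquad\text{for all }g\in\mathcal F.\tag{2}$$
*Then $R_\sigma(f)\lesssim\delta_\sigma(f)^2\le\max\{4R_{64\sigma}(f),\epsilon^2\}$.*

#### 2.2.2 Admissibility

The next theorem allows the two noise levels to be arbitrarily close.

**Theorem 3.** *Let Assumption 1 hold and let $0<\sigma<\tau$. For every estimator $\bar f$ there is a target $f\in\mathcal F$ such that*
$$R_\sigma(f)\le\frac{2\tau}{\tau-\sigma}\;\mathbb E\|\bar f(f+\tau\xi)-f\|^2 .$$

If the competitor has a fraction $1-\eta=\sigma^2/\tau^2$ of the data, the constant is at most $4/\eta$. For a star-shaped class, the choice $\tau=3\sigma/2$ and (1) give a target at which $R_\sigma(f)\le13.5\,\mathcal M_\sigma$. In particular, ERM over the neural network classes of §2.1 is weakly admissible in the sense of KPR.

Call $\mathcal F$ *homogeneous* if a group of Euclidean isometries preserves it and acts transitively on it. Then $R_\sigma$ is constant on $\mathcal F$, and Theorem 3 gives the following.

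**Corollary 3.** *For every compact homogeneous class and all $0<\sigma<\tau$,*
$$\mathcal M_\sigma\le\mathcal R_\sigma\le\frac{2\tau}{\tau-\sigma}\mathcal M_\tau .$$

Suppose that along a sequence of homogeneous classes some estimator has risk $o(\operatorname{diam}^2\mathcal F)$ at noise level $\tau$. Then ERM does too at level $(1-\eta)\tau$, for every fixed $\eta\in(0,1)$. This covers:

- spiked tensors with spherical, sign or sparse binary spikes;
- symmetric matrices with a given spectrum;
- the relabelings of any weighted graph;
- every binary linear code.

Some gap between $\sigma$ and $\tau$ is necessary, even for homogeneous classes.

**Proposition 1.** *Let $0<\sigma\le\tau$ and $C<2+\sigma^2/(\tau^2-\sigma^2)$, where the right side is $+\infty$ if $\tau=\sigma$. There is a compact homogeneous class on which $R_\sigma(f)>C\mathcal M_\tau$ for every $f$.*

The best constant in Theorem 3 therefore lies between $1+1/\eta$ and $4/\eta$. The case $\tau=\sigma$ shows that Chatterjee's theorem is false without convexity. Homogeneous classes have zero drift, so it also shows that $\mathcal M_{4\sigma}$ cannot be replaced by $\mathcal M_\sigma$ in Theorem 1.

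For convex classes, our way of choosing the target gives Chatterjee's theorem with a small constant.

**Proposition 2.** *If $\mathcal F$ is compact and convex, then for every estimator $\bar f$ there is $f\in\mathcal F$ with $R_\sigma(f)\le4\,\mathbb E\|\bar f(f+\sigma\xi)-f\|^2$.*

#### Concluding Remarks

*Remark 1.* The upper bounds are stable under inexact minimization. Suppose an $\mathcal F$-valued estimator has expected training error within $\Delta$ of that of ERM at every target. Then it satisfies the first bound of Theorem 1 with an extra term $6\Delta$, and Theorem 3 with an extra term $\tau\Delta/(\tau-\sigma)$. Lemma 2 is proved in this generality.

*Remark 2.* Theorem 3 also holds for ERM with any continuous penalty. One subtracts the penalty inside the maximum defining $W_\sigma$, and its value at $\hat f$ cancels in the proof of Lemma 2.

### 2.3 Random design and maximum likelihood

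Now let $Z_1,\dots,Z_n$ be independent, where $Z_i$ has density $p_{f^*,i}$, and let $\hat f$ be any measurable maximizer of the likelihood over $\mathcal F$. Put
$$\ell_{f,g,i}=\log\frac{p_{f,i}}{p_{g,i}},\qquad h^2(f,g)=\frac1n\sum_i\int\big(\sqrt{p_{f,i}}-\sqrt{p_{g,i}}\big)^2,\qquad R(f)=\mathbb E_fh^2(\hat f,f).$$

**Assumption 2.** $\mathcal F$ is a compact metric space. The densities are positive and continuous in $f$, and $\sup_{f^*}\mathbb E_{f^*}\sup_{f,g}\ell_{f,g,i}^2(Z_i)<\infty$ for each $i$. For some $\kappa\ge1$ and all $f,g\in\mathcal F$,
$$\frac1n\sum_i\mathbb E_f\,\ell_{f,g,i}(Z_i)\le\kappa h^2(f,g),\qquad\frac1n\sum_i\mathbb E_f\,\ell^2_{f,g,i}(Z_i)\le\kappa h^2(f,g).$$

**Definition 2.** In this setting the expected overfit, the drift and the upper isometry remainder are
$$W(f)=\mathbb E_f\max_{t\in\mathcal F}\frac1n\sum_i\ell_{t,f,i}(Z_i),\qquad D(f)=\sup_g\Big\{W(g)-W(f)-\tfrac18h^2(f,g)\Big\},$$
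$$\mathcal I=\sup_{f^*}\mathbb E_{f^*}\sup_{f,g}\Big\{\frac1n\sum_i\ell_{f,g,i}^2(Z_i)-\kappa h^2(f,g)\Big\}.$$

The *thinned sample* reveals each pair $(i,Z_i)$ independently with probability $q=1/(6\kappa)$. For i.i.d. data one may use $\lfloor qn\rfloor$ observations instead. Let $\mathcal M^{\rm thin}$ be the minimax risk for the loss $h^2$ given the thinned sample.

**Theorem 4.** *Under Assumption 2, the following hold.*

*(a) For every $f\in\mathcal F$, $\;R(f)\le8D(f)+128\kappa\,\mathcal M^{\rm thin}+32\,\mathcal I$.*

*(b) If $(\mathcal F,h)$ is $L$-connected, then $\sup_fD(f)\le528\,\kappa^2L^2\big(\sup_fR(f)+\mathcal I\big)$.*

*(c) If $r$ is the risk function of any estimator based on the thinned sample, then $\inf_f\{R(f)-64\kappa\,r(f)\}\le16\,\mathcal I$.*

The remainder can vanish. In fixed design binary regression with success probabilities in $[\gamma,1-\gamma]$, we have $|\ell_{f,g,i}|\le|f_i-g_i|/\gamma$. So $\kappa=\gamma^{-2}$ gives $\mathcal I=0$ for every class.

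Next consider bounded regression with Gaussian noise and random design, or densities bounded above and below. Here $h$ is equivalent to the $L_2(\mathbb P)$ distance and, with constants depending on the bounds,
$$\mathcal I\lesssim\inf_{\epsilon>0}\Big\{\epsilon^2+\frac{\log N_{[\,]}(\epsilon)}n\Big\},\tag{3}$$
where $N_{[\,]}$ is the bracketing number (see §6.3). In the classical regime, both the right side of (3) and $\mathcal M^{\rm thin}$ are of the order of the minimax rate. This regime includes Hölder classes of every smoothness. There, for an $L$-connected class, **maximum likelihood is minimax optimal if and only if its drift is at most of the order of the minimax rate.**

Without a remainder, part (c) fails completely, even for convex classes.

**Proposition 3.** *For each $n$ there are a distribution $\mathbb P$ on a finite set and a compact convex class of functions bounded by $3$ with the following property. With $n$ random design points and standard Gaussian noise, the minimax risk in squared $L_2(\mathbb P)$ loss is at most $3/n$. Yet every ERM has risk at least $1-o(1)$, uniformly over all targets.*

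This proves the conjecture that KPR state after their Theorem 6, that ERM need not be weakly admissible in random design.

#### Concluding Remarks

*Remark 3.* The quantity $nW(f)$ is the mean of the log-likelihood ratio statistic under $f$. If this mean does not depend on $f$, as in Wilks' theorem, then $D\equiv0$ and part (a) applies, however large the mean is.

*Remark 4.* In bounded random design regression, a converse to (a) holds without connectivity. Averaging inequality (7) below over the design bounds $D(f)$ by the in-sample risk of ERM at $f$, at a noise level that is larger by a factor depending only on the bound on the class.

## 3 Discussion

Theorem 3 has a dynamical reading. Draw a target, simulate data from it, refit by ERM, and repeat with the fit as the new target. This is a Feller chain on a compact set, so it has an invariant law $\pi$. By Lemma 2, for every $\tau>\sigma$ the average risk of ERM under $\pi$ is at most $2\tau/(\tau-\sigma)$ times the Bayes risk of $\pi$ at noise level $\tau$. In this sense ERM is always nearly a Bayes procedure, for a prior that it generates itself.

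Our results concern global minimizers and near-minimizers, and say nothing about finding them. Three questions remain open:

- What is the exact constant in Theorem 3?
- Can the constant in Proposition 2 be lowered to $2$? A very short interval shows that nothing smaller is possible.
- Does Theorem 4(c) hold with a thinning probability close to one?

## 4 Proof sketches

We would like to say that if ERM moves far from the target, then the point where it lands must overfit more than the target does. The obstacle is that $\hat f$ depends heavily on the noise, while $W_\sigma(\hat f)$ is computed with fresh noise.

We therefore blur the fit. We observe $\hat f$ in new noise of level $\tau$ and draw $g$ from the resulting posterior. This point has three properties:

- it has the same law as $\hat f$;
- its mean squared distance to $\hat f$ is twice a Bayes risk;
- it carries no more information about the data than one observation at level $\tau$ can transmit.

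The third property and the transportation inequality let us treat the old residuals around $g$ as fresh noise, at a known price. Then $\hat f$ is a candidate in the maximum defining $W_\sigma(g)$.

To keep the exact threshold, we apply this to the data $f+\tau\xi$, with the *same* noise vector amplified to level $\tau$. All terms linear in the noise then cancel, and only $(1-\sigma/\tau)$ times the risk remains. The outcome is Lemma 2. Theorem 1 applies it to a point mass, and Theorem 3 applies it to a prior that maximizes a potential.

## 5 Proofs

We write $\mathrm{KL}$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. For a prior $\pi$ on $\mathcal F$ and $f\sim\pi$ independent of $\xi$, put
$$I_\tau(\pi)=I(f;f+\tau\xi),\qquad \mathrm{mmse}_\tau(\pi)=\mathbb E\big\|f-\mathbb E[f\mid f+\tau\xi]\big\|^2 .$$
Comparison with the law $N(c,\tau^2I_n)$ gives the standard bound
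$$I_\tau(\pi)\le\frac{\mathbb E\|f-c\|^2}{2\tau^2}\qquad\text{for every }c\in\mathbb R^n.\tag{4}$$

### 5.1 The main inequality

Talagrand's inequality states that a vector $z$ with law $Q$ can be coupled with $\xi\sim N(0,I_n)$ so that $\mathbb E\|z-\xi\|^2\le2\,\mathrm{KL}(Q\|N(0,I_n))$.

**Lemma 1.** *Let $a$ be a continuous function on a compact set $S\subset\mathbb R^n$, and let $z\sim Q$. Then*
$$\mathbb E\max_{u\in S}\Big\{a(u)+\langle u,z\rangle-\tfrac12\|u\|^2\Big\}\le\mathbb E\max_{u\in S}\{a(u)+\langle u,\xi\rangle\}+\mathrm{KL}(Q\|N(0,I_n)).$$

**Proof.** Use Talagrand's coupling and $\langle u,z-\xi\rangle-\frac12\|u\|^2\le\frac12\|z-\xi\|^2$. ∎

Fix $0<\sigma<\tau$ and define the potential
$$\Phi(\pi)=\int W_\sigma\,d\pi+2\sigma\tau I_\tau(\pi).$$
It is bounded, by compactness and (4).

**Lemma 2.** *Let $f\sim\pi$ and $Y=f+\sigma\xi$. Let $\hat f=\hat f(Y)$ be any $\mathcal F$-valued estimator, and let $\pi'$ be its law. Put*
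$$R=\mathbb E\|\hat f-f\|^2,\qquad \Delta=\mathbb E\Big[\|Y-\hat f\|^2-\min_{t\in\mathcal F}\|Y-t\|^2\Big].$$
*Then*
$$\Big(1-\frac\sigma\tau\Big)R\le2\,\mathrm{mmse}_\tau(\pi')+\Phi(\pi')-\Phi(\pi)+\Delta .$$

**Proof.** Let $\tilde Y=\hat f+\tau\tilde\xi$, where $\tilde\xi$ is an independent standard Gaussian vector. Using fresh randomness, draw $g$ from the conditional law of $\hat f$ given $\tilde Y$. Then $(g,\tilde Y)$ has the same law as $(\hat f,\tilde Y)$, and $g$ and $\hat f$ are conditionally i.i.d. given $\tilde Y$. Hence
$$g\sim\pi',\qquad\mathbb E\|\hat f-g\|^2=2\,\mathrm{mmse}_\tau(\pi').$$

Put $Y_\tau=f+\tau\xi$, with the same $\xi$ as in $Y$. Given $\tilde Y$, the point $g$ is independent of $Y_\tau$. So data processing gives $I(Y_\tau;g)\le I(\tilde Y;g)=I_\tau(\pi')$.

Let $p$ be the density of $Y_\tau$, and let $\phi_t$ be the density of $N(t,\tau^2I_n)$. Let $K$ be the expected relative entropy of the law of $Y_\tau$ given $g$, with respect to $N(g,\tau^2I_n)$. We have
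$$K=I(Y_\tau;g)+\mathbb E\log\frac{p(Y_\tau)}{\phi_g(Y_\tau)},\qquad I_\tau(\pi)=\mathbb E\log\frac{\phi_f(Y_\tau)}{p(Y_\tau)}.$$
Adding these identities and using the bound on $I(Y_\tau;g)$, we get
$$K\le I_\tau(\pi')-I_\tau(\pi)+\frac{\mathbb E\|Y_\tau-g\|^2-\mathbb E\|Y_\tau-f\|^2}{2\tau^2}.\tag{5}$$

Now apply Lemma 1 conditionally on $g$, with
$$z=\frac{Y_\tau-g}\tau,\qquad u=\frac{t-g}\tau\quad(t\in\mathcal F),\qquad a(u)=-\frac{\|t-g\|^2}{2\sigma\tau}.$$
The expected maximum on the right side of Lemma 1 is $W_\sigma(g)/(2\sigma\tau)$. The maximum on the left side is at least the value at $t=\hat f$. Averaging over $g$,
$$\frac{\mathbb E\|Y_\tau-g\|^2-\mathbb E\|Y_\tau-\hat f\|^2}{2\tau^2}-\frac{\mathbb E\|\hat f-g\|^2}{2\sigma\tau}\le\frac{\int W_\sigma\,d\pi'}{2\sigma\tau}+K .$$
Insert (5), cancel $\mathbb E\|Y_\tau-g\|^2$, and multiply by $2\sigma\tau$:
$$\frac\sigma\tau\,\mathbb E\big[\|Y_\tau-f\|^2-\|Y_\tau-\hat f\|^2\big]\le2\,\mathrm{mmse}_\tau(\pi')+\Phi(\pi')-2\sigma\tau I_\tau(\pi).\tag{6}$$

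Put $A=\mathbb E\langle\xi,\hat f-f\rangle$. The left side of (6) equals $2\sigma A-(\sigma/\tau)R$. By the definitions of $W_\sigma$ and $\Delta$, we have $\int W_\sigma\,d\pi=2\sigma A-R+\Delta$. Substituting for $2\sigma A$ proves the lemma. ∎

### 5.2 Proof of Theorem 1

Apply Lemma 2 to ERM, with $\pi$ the point mass at $f$ and $\tau=4\sigma$. Write $R=R_\sigma(f)$. We have $I_\tau(\pi)=0$ and $\mathrm{mmse}_\tau(\pi')\le\mathcal M_{4\sigma}$. By (4) with $c=f$, $2\sigma\tau I_\tau(\pi')\le R/4$. By the definition of the drift,
$$\int W_\sigma\,d\pi'-W_\sigma(f)\le D_\sigma(f)+R/3 .$$
Therefore
$$\tfrac34R\le2\mathcal M_{4\sigma}+D_\sigma(f)+\tfrac13R+\tfrac14R,$$
which is the first claim.

For the second claim, let $\tau>\sigma$. By Cauchy–Schwarz, for all $t$ and $g$,
$$\frac\sigma\tau\|t-f\|^2\le\|t-g\|^2+\frac\sigma{\tau-\sigma}\|g-f\|^2 .$$
Since $\mathbb E\langle\xi,g-f\rangle=0$, it follows that
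$$W_\sigma(g)-\frac\sigma{\tau-\sigma}\|g-f\|^2\le\mathbb E\max_{t\in\mathcal F}\Big\{2\sigma\langle\xi,t-f\rangle-\frac\sigma\tau\|t-f\|^2\Big\}.$$
The maximum is attained at the ERM for the data $f+\tau\xi$. Using this point as a candidate in $W_\sigma(f)$ gives
$$W_\sigma(g)-W_\sigma(f)-\frac\sigma{\tau-\sigma}\|g-f\|^2\le\Big(1-\frac\sigma\tau\Big)R_\tau(f).\tag{7}$$
Take $\tau=4\sigma$. ∎

### 5.3 Proof of Corollary 2

Using the ERM for $f+\sigma\xi$ as a candidate in $W_\sigma(g)$ gives
$$W_\sigma(g)\ge W_\sigma(f)+2\langle b_\sigma(f),g-f\rangle-\|g-f\|^2 .\tag{8}$$
With $\beta=\sup_f\|b_\sigma(f)\|$, this yields $|W_\sigma(g)-W_\sigma(f)|\le2\beta\|g-f\|+\|g-f\|^2$ on $\mathcal F$. Sum this over finer and finer partitions of a path of length at most $L\|g-f\|$. The quadratic terms vanish in the limit, so
$$|W_\sigma(g)-W_\sigma(f)|\le2\beta L\|g-f\| .$$
Hence $D_\sigma(f)\le\sup_{d\ge0}(2\beta Ld-d^2/3)=3L^2\beta^2$, and Theorem 1 gives the bound on the risk. ∎

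If $\mathcal F$ is convex, then $W_\sigma(f)=n\sigma^2-\mathbb E\operatorname{dist}^2(f+\sigma\xi,\mathcal F)$ is concave, with gradient $2b_\sigma(f)$. This gives $D_\sigma(f)\le3\|b_\sigma(f)\|^2$. Taking $g=f+\frac34b_\sigma(f)\in\mathcal F$ in (8) gives $D_\sigma(f)\ge\frac34\|b_\sigma(f)\|^2$.

### 5.4 Proof of Theorem 2

Let $\tau=64\sigma$. For $\delta\ge\epsilon$ and $g\in\mathcal F$, put
$$F_g(\xi)=\max_{t\in B(g,\epsilon)}\langle\xi,t-f\rangle-\max_{t\in B(f,\delta)}\langle\xi,t-f\rangle .$$
This function has mean $w(g,\epsilon)-w(f,\delta)$ and Lipschitz constant at most $\|g-f\|+2\delta$.

**Upper bound on the risk.** Suppose (2) holds, and let $s\ge4\delta$. Let $g_1,\dots,g_N$ be a maximal subset of $B(f,2s)$ with mutual distances greater than $\epsilon$. If $N\ge2$, Fano's inequality and (4) give
$$\frac{\epsilon^2}8\ge\mathcal M_\tau\ge\frac{\epsilon^2}4\Big(1-\frac{2s^2/\tau^2+\log2}{\log N}\Big).$$
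So in all cases $N\le4\exp\big(s^2/(1024\sigma^2)\big)$.

If $s<\|\hat f-f\|\le2s$, then $\hat f\in B(g_i,\epsilon)$ for some $i$. Since $\hat f$ fits at least as well as every point of $B(f,\delta)$, we have $\sigma F_{g_i}\ge(s^2-\delta^2)/2$. By (2), $\sigma\mathbb EF_{g_i}\le s^2/4+\delta^2$. Thus $F_{g_i}$ exceeds its mean by at least $5s^2/(32\sigma)$, while its Lipschitz constant is at most $5s/2$. Gaussian concentration and a union bound give
$$\Pr\big(s<\|\hat f-f\|\le2s\big)\le Ne^{-s^2/(512\sigma^2)}\le4e^{-s^2/(1024\sigma^2)}.$$
Summing over $s=2^j\cdot4\delta$, $j\ge0$, we get $R_\sigma(f)\le16\delta^2+C\sigma^2\lesssim\delta^2$.

**Upper bound on $\delta_\sigma(f)$.** Let $\delta^2=\max\{4R_\tau(f),\epsilon^2\}$ and $d=\|g-f\|$. With probability at least $3/4$, the ERM for $f+\tau\xi$ lies in $B(f,\delta)$. On this event, comparing it with the points of $B(g,\epsilon)$ gives $2\tau F_g\le(d+\epsilon)^2$. The mean of a Lipschitz function of $\xi$ exceeds its median by at most its Lipschitz constant. Therefore
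$$\sigma\mathbb EF_g\le\frac{d^2+\epsilon^2}{64}+\sigma d+2\sigma\delta\le\frac{d^2}{16}+\delta^2,$$
where we used $\sigma d\le d^2/32+8\sigma^2$ and $8\sigma\le\epsilon\le\delta$. This is (2). ∎

### 5.5 Proof of Theorem 3

Projecting $\bar f$ onto the convex hull of $\mathcal F$ does not increase its risk, so we may assume that it is bounded. Its risk $r(f)$ at noise level $\tau$ is then continuous in $f$, as is $R_\sigma$.

Fix $\zeta>0$, and choose a prior $\pi$ at which $\Phi(\pi)+2\int r\,d\pi$ is within $\zeta$ of its supremum. Let $\pi'$ be the law of ERM under $\pi$. Since $\mathrm{mmse}_\tau(\pi')\le\int r\,d\pi'$, Lemma 2 gives
$$\Big(1-\frac\sigma\tau\Big)\int R_\sigma\,d\pi\le2\int r\,d\pi'+\Phi(\pi')-\Phi(\pi)\le2\int r\,d\pi+\zeta .$$
So the continuous function $(1-\sigma/\tau)R_\sigma-2r$ has minimum at most $\zeta$ on $\mathcal F$. Let $\zeta\to0$. ∎

### 5.6 Proof of Proposition 1

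Choose $A>\tau$ and $B>0$ such that
$$C-2<\frac{2A^2}{B^2}<\frac{\sigma^2}{A^2-\sigma^2}.$$
The second inequality is equivalent to $\sigma\sqrt{A^2+B^2/2}>A^2$. Put $\Lambda=\sqrt{2\log N}$, $a=A\Lambda$ and $b=B\Lambda$.

Split the coordinates into $N$ blocks, each a copy of $\mathbb R\times\mathbb R^k$. Let $\mathcal F$ consist of the vectors that equal $(a,bu)$ on one block, for some unit vector $u$, and vanish elsewhere. This class is homogeneous.

At noise level $\tau$, select the block with the largest first coordinate and output $(a,0)$ on it. Since $A>\tau$, the block is correct with probability tending to one as $N\to\infty$. Hence $\mathcal M_\tau\le(B^2+o(1))\Lambda^2$, uniformly in $k$.

At noise level $\sigma$, write $(y_i,y_i')$ for the observation on block $i$. All points of $\mathcal F$ have the same norm, so ERM selects the block that maximizes
$$ay_i+b\big(\|y_i'\|-\sigma\sqrt k\big).$$
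Fix $N$ and let $k\to\infty$. On every block, including the true one, $\|y'_i\|-\sigma\sqrt k$ converges in law to $N(0,\sigma^2/2)$. So the scores converge to independent normal variables with variance $\sigma^2(a^2+b^2/2)$. Their mean is $a^2$ on the true block and $0$ elsewhere.

As $N\to\infty$, the limiting true score is $(A^2+o_P(1))\Lambda^2$. The largest of the others is $\big(\sigma\sqrt{A^2+B^2/2}+o_P(1)\big)\Lambda^2$, which is greater. So if $k=k(N)$ is large enough, ERM selects a wrong block with probability $1-o(1)$. Its risk is then at least $(2A^2+2B^2-o(1))\Lambda^2$, which exceeds $C\mathcal M_\tau$ for large $N$. ∎

### 5.7 Proof of Proposition 2

As before, assume that $\bar f$ is bounded, and let $r$ be its risk at noise level $\sigma$. Put $\psi(g)=\mathbb E\bar f(g+\sigma\xi)$, and write $\operatorname{Var}$ for the trace of the covariance. Gaussian integration by parts and Bessel's inequality give
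$$\sigma^2\|\nabla\psi(g)\|_{HS}^2\le\operatorname{Var}\bar f(g+\sigma\xi)=r(g)-\|\psi(g)-g\|^2 .$$
By convexity, $\hat f$ is a $\sigma$-Lipschitz function of $\xi$. The Gaussian Poincaré inequality therefore gives $\operatorname{Var}\psi(\hat f)\le\sigma^2\mathbb E\|\nabla\psi(\hat f)\|^2_{HS}$. Hence
$$\operatorname{Var}\hat f\le2\,\mathbb E\|\hat f-\psi(\hat f)\|^2+2\operatorname{Var}\psi(\hat f)\le2\,\mathbb E\,r(\hat f).$$
Averaging (8) over $g=\hat f$ gives
$$\mathbb EW_\sigma(\hat f)-W_\sigma(f)\ge2\|b_\sigma(f)\|^2-R_\sigma(f)=R_\sigma(f)-2\operatorname{Var}\hat f .$$
Thus $R_\sigma(f)\le\mathbb E(W_\sigma+4r)(\hat f)-W_\sigma(f)$. At a maximizer $f$ of the continuous function $W_\sigma+4r$, the right side is at most $4r(f)$. ∎

### 5.8 Proof of Theorem 4

The following lemma replaces Lemma 1.

**Lemma 3.** *Let $Z_1,\dots,Z_n$ be independent with joint law $P$. Let $\ell_{t,i}$ be square-integrable functions, with $t$ in a finite set, and put $v_{t,i}(z)=\mathbb E(\ell_{t,i}(z)-\ell_{t,i}(Z_i))^2$. Then for every law $Q$ of $(z_1,\dots,z_n)$,*
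$$\mathbb E_Q\max_t\sum_i(\ell_{t,i}-v_{t,i})(z_i)\le\mathbb E\max_t\sum_i\ell_{t,i}(Z_i)+\mathrm{KL}(Q\|P).$$

**Proof.** Put
$$H_k(z_1,\dots,z_k)=\mathbb E\max_t\Big\{\sum_{i\le k}(\ell_{t,i}-v_{t,i})(z_i)+\sum_{i>k}\ell_{t,i}(Z_i)\Big\}.$$
Fix $z_1,\dots,z_{k-1}$ and let $G(z)=H_k(z_1,\dots,z_{k-1},z)$. Let $F(z)$ be the same expression without the term $v_{t,k}(z)$, so that $\mathbb EF(Z_k)=H_{k-1}$. We claim that
$$\mathbb Ee^{G(Z_k)}\le e^{\mathbb EF(Z_k)}.$$
Iterating this gives $\mathbb Ee^{H_n}\le e^{H_0}$, and the Donsker–Varadhan inequality then proves the lemma.

Fix $z$. Let $T$ be the maximizer in $G(z)$, which is a function of $Z_{k+1},\dots,Z_n$. Put $b=G(z)+\mathbb Ev_{T,k}(z)$. Using $T$ as a candidate in $F$, we get $b\le F(z)$ and, for every $z'$,
$$b-F(z')\le\mathbb E[\ell_{T,k}(z)-\ell_{T,k}(z')].$$
By Jensen's inequality, $\mathbb E(b-F(Z_k))_+^2\le\mathbb Ev_{T,k}(z)$. Thus $G(z)\le\varphi(b)$, where
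$$\varphi(x)=x-\mathbb E(x-F(Z_k))_+^2 .$$

The function $\varphi$ is concave and attains its maximum at some $x_0$. Since $b\le F(z)$, we get $G\le\varphi(\tilde F)$ with $\tilde F=\min\{F,x_0\}$. Let $U=\tilde F(Z_k)-\tilde F(Z_k')$, where $Z_k'$ is an independent copy of $Z_k$. Then
$$\varphi(\tilde F(Z_k))=\mathbb E\tilde F(Z_k)+\mathbb E[U-U_+^2\mid Z_k].$$
By Jensen's inequality and the symmetry of $U$,
$$\mathbb Ee^{G(Z_k)}\le e^{\mathbb EF(Z_k)}\cdot\tfrac12\,\mathbb E\big[e^{|U|-U^2}+e^{-|U|}\big].$$
It remains to check that $e^{x-x^2}+e^{-x}\le2$ for $x\ge0$. For $x\ge1$ both terms are at most one. For $0\le x\le1$ the sum is $2e^{-x^2/2}\cosh(x-x^2/2)\le2e^{-x^2/2}\cosh x\le2$. ∎

Let $P_g$ be the law of the sample under $g$. Under Assumption 2, the lemma extends to the family $\{\ell_{t,g,i}:t\in\mathcal F\}$ with $P=P_g$, by continuity in $t$ and monotone convergence along a countable dense set. Call the corresponding penalties $v_{t,g,i}$. They satisfy $v_{t,g,i}(z)\le2\ell^2_{t,g,i}(z)+2\mathbb E_g\ell^2_{t,g,i}(Z_i)$. So if $Z=(Z_1,\dots,Z_n)$ has a law from the model, and $t,g$ are random and depend arbitrarily on $Z$, then
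$$\frac1n\,\mathbb E\sum_iv_{t,g,i}(Z_i)\le4\kappa\,\mathbb Eh^2(t,g)+2\mathcal I.\tag{9}$$

**Parts (a) and (c).** Let $Z\sim P_f$, and let $r$ be the risk function of an estimator based on the thinned sample. Draw a new thinned sample $\tilde Z$ with target $\hat f$, and then draw $g$ from the conditional law of $\hat f$ given $\tilde Z$. As in Lemma 2, $g$ has the law of $\hat f$. Since $h$ is a Hilbertian distance,
$$\mathbb Eh^2(\hat f,g)\le2\,\mathbb E\,r(\hat f).$$

Let $Q_g$ be the law of $Z$ given $g$, and put
$$J=\mathbb E\,\mathrm{KL}(Q_g\|P_f)=I(Z;g),\qquad K=\mathbb E\,\mathrm{KL}(Q_g\|P_g).$$
Data processing and Assumption 2 give
$$J\le I(\hat f;\tilde Z)\le q\,\mathbb E\,\mathrm{KL}(P_{\hat f}\|P_f)\le nR(f)/6 .$$
By Jensen's inequality,
$$\mathrm{KL}(Q_g\|P_f)+\mathrm{KL}(Q_g\|P_g)\ge-2\log\int\sqrt{dP_f\,dP_g}\ge nh^2(f,g).$$
Hence $J+K\ge nR(f)$, and therefore
$$J-K/2\le\tfrac32J-\tfrac12nR(f)\le-\tfrac14nR(f).$$

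Since $\mathbb E\sum_i\ell_{g,f,i}(Z_i)=J-K$, we have
$$nW(f)=\mathbb E\sum_i\ell_{\hat f,g,i}(Z_i)+J-K .$$
Apply Lemma 3 conditionally on $g$ to the functions $2\ell_{t,g,i}$, whose penalties are $4v_{t,g,i}$, and evaluate at $t=\hat f$:
$$\mathbb E\sum_i\ell_{\hat f,g,i}(Z_i)\le n\,\mathbb EW(g)+\frac K2+2\,\mathbb E\sum_iv_{\hat f,g,i}(Z_i).$$
Combining these bounds with (9), we obtain
$$\tfrac14R(f)\le\mathbb E_f(W+16\kappa r)(\hat f)-W(f)+4\mathcal I.\tag{10}$$

For (a), use $\mathbb E_fW(\hat f)-W(f)\le D(f)+R(f)/8$ in (10), and take the infimum of $\sup r$ over estimators. For (c), the function $W+16\kappa r$ is bounded. At a point $f$ where it is within $\zeta$ of its supremum, (10) gives $R(f)\le64\kappa r(f)+16\mathcal I+4\zeta$. Let $\zeta\to0$.

**Part (b).** Apply Lemma 3 to the functions $\ell_{t,f,i}$, with $P=P_f$ and $Q=P_g$, and evaluate at $t=\hat f$. Since
$$\mathbb E_g\sum_i\ell_{\hat f,f,i}(Z_i)=nW(g)+\mathrm{KL}(P_g\|P_f),$$
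the entropy terms cancel. By (9),
$$W(g)-W(f)\le4\kappa\,\mathbb E_gh^2(\hat f,f)+2\mathcal I\le8\kappa\big(h^2(f,g)+R(g)\big)+2\mathcal I .$$
Take any $\epsilon^2>\sup R+\mathcal I$. Then $W$ increases by at most $16\kappa\epsilon^2$ over a step of length at most $\epsilon$. Any two points $f,g$ are joined by at most $1+Lh(f,g)/\epsilon$ such steps. Hence
$$W(g)-W(f)\le16\kappa\epsilon^2+16\kappa L\epsilon\,h(f,g)\le\tfrac18h^2(f,g)+528\kappa^2L^2\epsilon^2 .\qquad∎$$

## 6 Loose Ends

### 6.1 Suboptimality without bias

**Example 1.** Let $\sigma=1$, $a=n^{1/4}$ and
$$\mathcal F=\{0\}\cup\{(\pm a,u):u\in\mathbb R^{n-1},\ \|u\|\le1\}.$$
Rounding $Y_1$ to $\{-a,0,a\}$ shows that $\mathcal M_1=O(1)$. At a nonzero target, ERM finds the correct first coordinate unless $|\xi_1|\ge a/2$, so its risk and its bias are $O(1)$.

At the target $0$ the bias vanishes by symmetry. However, the best nonzero point lowers the training error by at least $2\|(\xi_2,\dots,\xi_n)\|-1-a^2$, which is positive with probability $1-o(1)$. So $R_1(0)\ge(1-o(1))\sqrt n$, and all of this risk is variance.

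### 6.2 Proof of Proposition 3

Let $\mathbb P$ be uniform on a set of $16n^5$ points. Let $s$ be a $\pm1$-valued function on this set with mean zero, and put $\eta=n^{-2}$. Let $\mathcal F$ consist of the functions $f$ for which there is a *witness* $t\in[-1,1]$ with
$$\|f-t\|_{L_2(\mathbb P)}\le\eta,\qquad|f(x)|\le2+\eta\,t\,s(x)\quad\text{for all }x.$$
The set of such pairs $(f,t)$ is compact and convex, hence so is $\mathcal F$. The constant estimator equal to the sample mean has risk at most $(1+\eta^2)/n+\eta^2\le3/n$.

With probability $1-o(1)$ the design points $X_i$ are distinct, and we work on this event. Among functions with witness $t$, the smallest training error is
$$\Lambda(t)=\sum_i\big(|Y_i|-2-\eta\,t\,s(X_i)\big)_+^2 .$$
It is attained by clipping $Y_i$ at the design points and taking the value $t$ elsewhere. This function is allowed, because its squared distance from $t$ is at most $16n/(16n^5)=\eta^2$. Hence every witness of every ERM minimizes $\Lambda$ over $[-1,1]$.

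Put $G=\sum_is(X_i)(|Y_i|-2)_+$. Then $|\Lambda'(t)+2\eta G|\le2n\eta^2$ on $[-1,1]$. So if $|G|>1/n$, the only minimizer of $\Lambda$ is $\operatorname{sign}G$, and every ERM lies within $\eta$ of that constant.

Let $t^*$ be a witness of the target, and let $G_0=\sum_is(X_i)(|t^*+\xi_i|-2)_+$. Then $\mathbb E|G-G_0|\le n\eta=1/n$. The summands of $G_0$ are i.i.d. and symmetric. Their variance is bounded below and their third absolute moment is bounded above, uniformly in $t^*$. By the Berry–Esseen theorem, each of the events $\{G>1/n\}$ and $\{G<-1/n\}$ has probability $1/2-o(1)$. The risk of every ERM is therefore at least
$$\tfrac12(1-t^*)^2+\tfrac12(1+t^*)^2-o(1)\ge1-o(1).\qquad∎$$

### 6.3 Proof of (3)

Consider regression functions bounded by $\Gamma$ with standard Gaussian noise, or densities with respect to $\mathbb P$ with values in $[1/\Gamma,\Gamma]$. Constants below depend on $\Gamma$.

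In both models, $h^2$ and the relative entropy are comparable to $\|f-g\|^2_{L_2(\mathbb P)}$. Also $|\ell_{f,g}|\le M|f-g|(X)$, with $M=|\xi|+2\Gamma$ for regression and $M=\Gamma$ for densities. This gives the two inequalities of Assumption 2.

Cover $\mathcal F$ by $N$ brackets of size $\epsilon$. For each pair of brackets there is a function $0\le U\le2\Gamma$ such that, for all $f,g$ in these two brackets,
$$|f-g|\le U,\qquad\|U\|_{L_2(\mathbb P)}\le\|f-g\|_{L_2(\mathbb P)}+2\epsilon .$$
Put $V=M^2U(X)^2$. Since $M$ is independent of $X$, a small enough constant $\lambda>0$ gives
$$\mathbb Ee^{\lambda V}\le1+\lambda\mathbb E[Ve^{\lambda V}]\le e^{2\lambda\mathbb EV}.$$
Taking the maximum over the $N^2$ pairs of brackets,
$$\mathbb E\max\Big(\frac1n\sum_iV_i-2\,\mathbb EV\Big)\le\frac{2\log N}{\lambda n}.$$
Since $\ell_{f,g}^2\le V$ and $\mathbb EV\lesssim h^2(f,g)+\epsilon^2$, the bound (3) follows once $\kappa$ is a large enough constant. ∎
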